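\documentclass[twoside]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\F}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sC}{\mathscr C}
\newcommand{\sT}{\mathscr T}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Fr}{\mathrm{Fr}}

\newtheorem{lema}{Lemma}[section]
\newtheorem{cor}[lema]{Corollary}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lema]{Remark}
\newtheorem{defi}[lema]{Definition}
\newtheorem{exe}[lema]{Example}

\begin{document}

\title[Poisson structures on complete intersections]
{Bondal's conjecture for complete intersections of degree at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

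\begin{abstract}
We prove Bondal's conjecture on Poisson degeneracy loci, in every dimension, for smooth Fano complete intersections of degree at least three. The proof compares Chern classes of Poisson modules on a degeneracy locus with the cohomology of the formal neighborhood of a compact surface in it. We also classify the Poisson structures on smooth cubic hypersurfaces and determine which of them are generically symplectic.
\end{abstract}

\maketitle

\section{Introduction}

A. Bondal observed in \cite{Bondal} that Poisson structures on Fano manifolds degenerate much more than general bivector fields do. For a Poisson manifold $(X,\sigma)$, let $D_{2k}(\sigma)$ be the locus where $\sigma$ has rank at most $2k$. He conjectured that, when $X$ is Fano,
$$
\dim D_{2k}(\sigma)\ \geq\ 2k+1\qquad\text{whenever}\quad 0\le 2k<\dim X .
$$
Polishchuk \cite{P} proved this for threefolds, and Beauville \cite{Beauville} noted that the argument applies to the first degeneracy locus in any dimension. Gualtieri and Pym \cite{GP} settled the case of fourfolds by means of residues of Poisson modules. Druel, Pereira, Pym and Touzet \cite{DPPT} recently settled that of fivefolds. See also \cite{Aza} for partial results and \cite{Pym} for a survey.

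In this work we prove the conjecture for a class of Fano manifolds of unbounded dimension.

\begin{teo}\label{teoA}
Bondal's conjecture holds for every Poisson structure on a smooth Fano complete intersection of degree at least three.
\end{teo}

In dimension at least three, the complete intersections of this kind with nonzero bivector fields are the cubics and the intersections of two quadrics. Their Poisson structures were described in dimension three by Loray, Pereira and Touzet \cite{LPT}. For cubics we give the list in all dimensions.

\begin{teo}\label{teoB}
Let $X=\{F=0\}\subset\PP(V)$ be a smooth cubic of dimension at least three, with $F$ viewed as a symmetric trilinear form. The Poisson structures on $X$ are exactly those induced by
$$
\iota_{dF}(\omega_1+\dots+\omega_m),\qquad 0\neq\omega_i\in\wedge^3U_i ,
$$
where $U_1\oplus\dots\oplus U_m\subset V$, $\dim U_i=3$, and $F(U_i,U_j,V)=0$ for $i\neq j$.
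\end{teo}

\begin{cor}\label{corC}
A smooth cubic of dimension at least three has a generically symplectic Poisson structure if and only if it is a fourfold of the form $F_1(x_1,x_2,x_3)+F_2(x_4,x_5,x_6)=0$. On a general cubic, every nonzero Poisson structure has rank two.
\end{cor}

No such list can be expected for intersections of two quadrics, since every Lie algebra with an invariant scalar product gives a Poisson structure on one of them (Example \ref{exe-wild}). We deduce Theorem \ref{teoA} instead from a result on Poisson subvarieties of projective space.

\begin{teo}\label{teoD}
Let $\pi$ be a quadratic Poisson structure on a vector space $V$, inducing $\sigma$ on $\PP(V)$. Assume that no nonzero linear vector field is the Hamiltonian vector field of a rational function of degree zero. Let $Y\subset \PP(V)$ be an irreducible subvariety whose homogeneous ideal is a Poisson ideal, and on which $\sigma$ has generic rank $2k\ge 2$. Then
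$$\dim \big(Y\cap D_{2k-2}(\sigma)\big)\ge 2k-1.$$
\end{teo}

When the Poisson module $\O(1)$ is flat along the leaves of $Y$, this is an application of Bott's vanishing theorem, as in \cite{P,GP}. The obstruction in \cite{DPPT} needs instead a closed positive current directed by the leaves. The structure theory of Poisson modules in \cite{Correa} needs mild singularities. We make none of these assumptions. Our tools are a bundle of formal frames, in the spirit of Gelfand--Kazhdan \cite{GK} and Malgrange \cite{Mal}, and a version of Ogus's theorem on formal neighborhoods \cite{Ogus}.

The hypothesis of Theorem \ref{teoD} can fail, for instance for homogenized linear brackets. We do not prove Bondal's conjecture for all Poisson structures on projective spaces and quadrics, nor for general Fano manifolds.

\section{Symplectic foliations}

We work over $\C$. Let $V$ be a vector space with linear coordinates $v_i$, coordinate ring $R=\bigoplus R_d$ and Euler vector field $E$. Let $\pi$ be a quadratic Poisson bivector on $V$, and write $H_u=\{u,\cdot\}$. Then $[W,H_u]=H_{W(u)}$ for every Poisson vector field $W$. We denote by $\sigma$ the induced structure on $\PP(V)$, and by $\widehat Y\subset V\setminus 0$ the cone over a subset $Y\subset\PP(V)$.

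For a linear form $\ell$, the field $H_{\log\ell}$ projects to a Poisson vector field $Z_\ell$ on $\{\ell\ne0\}$, and
\begin{equation}\label{eq-Z}
Z_\ell-Z_{\ell'}=\sigma^{\#}\big(d\log(\ell/\ell')\big).
\end{equation}
These fields make $\O(1)$ a Poisson module.

\begin{defi}
A \emph{Poisson subvariety} is an irreducible $Y\subset\PP(V)$ whose homogeneous ideal is a Poisson ideal. It has \emph{small boundary} if $\sigma$ has generic rank $2k\ge2$ on $Y$ and $\dim (Y\cap D_{2k-2}(\sigma))\le 2k-2$.
\end{defi}

Theorem \ref{teoD} says that there is no Poisson subvariety with small boundary. \emph{Until the end of Section \ref{sec-proof} we suppose that there is one, and we let $Y$ be one of minimal dimension.} Put $Y^\circ=Y\setminus D_{2k-2}(\sigma)$. By minimality, no proper Poisson subvariety of $Y$ meets $Y^\circ$.

Let $\Gamma$ be the pseudogroup generated by the homotheties of $V$ and the flows of the fields $H_u$, where $u$ is a local holomorphic function with $E(u)$ constant.

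\begin{lema}\label{lem-hom}
A nonempty constructible $\Gamma$-invariant subset of $\widehat Y^\circ$ is equal to $\widehat Y^\circ$. In particular, $Y^\circ$ is smooth.
\end{lema}

\begin{proof}
The ideal of a $\Gamma$-orbit is homogeneous and Poisson, and so are its minimal primes. Thus every orbit in $\widehat Y^\circ$ is Zariski dense. A constructible set and its complement cannot both be dense.
\end{proof}

Let $U\to Y^\circ$ be a connected finite \'etale cover, to be chosen in Section \ref{sec-frames}. The image $\F\subset TU$ of $\sigma^\#$ is a regular foliation of dimension $2k$. Let $q$ be its codimension, and let $h=c_1(\O(1))$. A general linear space of codimension $2k-1$ misses $Y\setminus Y^\circ$. Its preimage is therefore a projective manifold $S\subset U$ of dimension $q+1$, on which $h$ is ample.

\begin{defi}
A class in $H^1(U,\Omega_U^1)$ is \emph{flat} if its image under $\sigma^\#$ in $H^1(U,\F)$ vanishes.
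\end{defi}

\begin{lema}[Bott]\label{lem-bott}
No flat class is ample on $S$.
\end{lema}

\begin{proof}
A flat class comes from $H^1(U,N\F^*)$, where $N\F^*$ has rank $q$. Hence its $(q+1)$-st power is zero.
\end{proof}

Our aim is to show that $h$ is flat. If $q=0$, this follows from \eqref{eq-Z}. So we assume $q\geq1$, and we let $\Sigma\subset S$ be a general linear section of dimension two. Let $\overline U$ be the normalization of $Y$ in the function field of $U$, and let $\widetilde U$ be its functorial resolution. The complement of $U$ in $\overline U$ has codimension at least three, so holomorphic functions on $U$ are constant.

\begin{lema}\label{lem-hodge}
The following hold.
\begin{itemize}
\item[(a)] Restriction identifies $H^1(\widetilde U,\C)$, $H^1(U,\C)$ and $H^1(\Sigma,\C)$. Every closed holomorphic $1$-form on $U$ extends to $\widetilde U$.
\item[(b)] A holomorphic $2$-form on $\widetilde U$ which vanishes on $\Sigma$ is zero.
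\item[(c)] Let $x$ be a complex combination of Chern classes of algebraic line bundles on $U$, and let $\eta$ be a closed $(1,1)$-form on $\widetilde U$. If $x=[\eta]$ on $\Sigma$, then $x=[\eta]$ in $H^1(U,\Omega^1_U)$.
\item[(d)] $\sigma(\theta,\theta')=0$ for all holomorphic $1$-forms $\theta,\theta'$ on $\widetilde U$.
\end{itemize}
\end{lema}

\begin{proof}
By the Lefschetz theorem for a smooth variety with a quasi-finite map to projective space \cite[Part II, 1.2]{GM}, the map $H^i(U,\C)\to H^i(\Sigma,\C)$ is bijective for $i\le1$ and injective for $i=2$. Hence $H^1(U,\C)$ is pure, and so equals $H^1(\widetilde U,\C)$. A closed holomorphic $1$-form on $U$ has type $(1,0)$ on $\Sigma$. It thus differs from a holomorphic form on $\widetilde U$ by the differential of a holomorphic function, which is zero. This proves (a).

The kernel of $H^2(\widetilde U,\C)\to H^2(U,\C)$ is spanned by classes of divisors disjoint from $U$. This gives (b) and (c).

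The field $\sigma^\#\theta$ lifts to $\O(1)$ as $\pi^\#\theta$. So it lies in the Lie algebra of the linear group $\mathrm{Aut}(\overline U,\O(1))$, and has a zero on $\widetilde U$. Therefore the constant $\theta'(\sigma^\#\theta)$ vanishes.
\end{proof}

\section{Formal neighborhoods}

Let $J_d$ be the bundle over $\Sigma$ whose fiber at $x$ is the completed stalk of $\O_{\PP(V)}(d)$ at the image of $x$. We view its elements as formal functions of $v\in V$, homogeneous of degree $d$. It carries the canonical flat connection $\nabla$, which differentiates in $x$ with $v$ fixed. The operators $v_i$ and $\partial/\partial v_i$ commute with $\nabla$, and $R_d\subset J_d$ consists of parallel sections.

We need coefficients of possibly infinite rank. Let $\sL=\bigcup\sL_r$ be an increasing union of holomorphic vector bundles on $\Sigma$, with a flat holomorphic connection sending $\sL_r$ to $\Omega^1_\Sigma\otimes\sL_{r+1}$. The $i$-forms with values in $\sL\otimes J_d$ are, by definition, the elements of
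$$
\varprojlim_m\ \bigcup_r\ A^i\big(\Sigma,\sL_r\otimes J_d/\mathfrak m^mJ_d\big),
$$
where $A^i$ denotes smooth forms and $\mathfrak m$ is the maximal ideal of a fiber of $J_0$.

\begin{defi}
A form is \emph{polynomial} if it takes values in $\sL\otimes R_d$. We call $\sL$ \emph{admissible} if every $\sL_r$ is an iterated extension of numerically trivial line bundles.
\end{defi}

Fix a Hermitian product on $V$, and put
$$
\zeta_0=d_v\log\langle v,x\rangle,\qquad
\rho_0=\bar\partial_x\log\frac{\langle v,x\rangle}{\langle x,x\rangle}.
$$
These do not depend on the local holomorphic lift of $x$ to $V$. The $1$-form $\rho_0$ takes values in $J_0$. We have $\zeta_0(E)=1$ and $d_v\rho_0=\nabla\zeta_0$. Moreover, $\nabla\rho_0$ is a scalar form representing a nonzero multiple of $h$.

The next result is a variant of Ogus's theorem. The idea of exploiting the derivatives $\partial/\partial v_i$ is due to him \cite{Ogus}.

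\begin{prop}\label{prop-ogus}
Let $d\ge0$, and consider forms with values in $\sL\otimes J_d$.
\begin{itemize}
\item[(a)] Let $\sL$ be admissible or of finite rank. If $u$ is a section and $\nabla u$ is polynomial, then $u$ is polynomial.
\item[(b)] Let $\sL$ be admissible. If $\rho$ is a $1$-form and $\nabla\rho$ is polynomial, then
$$\rho=\nabla u+b+\lambda\rho_0,$$
where $b$ is a polynomial $1$-form and $\lambda$ is a parallel polynomial section. The section $\lambda$ is determined by $\rho$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\sL$ be admissible. We first show that, for $d<0$, the complex of forms with values in $\sL\otimes J_d$ has no cohomology in degrees $0$ and $1$.

Give weight $m+2a$ to the forms of type $(a,\ast)$ with values in $\sL\otimes\mathfrak m^mJ_d$. This defines a complete filtration. Its graded pieces are sums of Dolbeault complexes of the bundles $\Omega^a_\Sigma\otimes\sL\otimes S^m\Omega^1_{\PP(V)}(d)$. We have exact sequences
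$$
0\to S^m\Omega^1_{\PP(V)}(d)\to S^mV^*\otimes\O(d-m)\to S^{m-1}V^*\otimes\O(d-m+1)\to0 .
$$
By Kodaira vanishing, $H^0$ and $H^1$ vanish when $a=0$ and $d<0$. When $a=1$, the group $H^0$ vanishes for $d\ll0$, uniformly in $m$. This proves the claim for $d\ll0$. If $\rho$ is closed and $d<0$, the forms $\partial\rho/\partial v_i$ are exact by induction on $d$. Then so is $\rho=d^{-1}\sum v_i\,\partial\rho/\partial v_i$. The same argument proves the claim in degree $0$ for any $\sL$ of finite rank.

In (a), the derivatives of $u$ of order $d+1$ are parallel sections of $\sL\otimes J_{-1}$. Hence they vanish.

For (b), let first $d=0$. The form $d_v\rho$ is closed and has coefficients in $J_{-1}$, so $d_v\rho=\nabla\zeta$. Then $d_v\zeta$ is parallel, hence zero. Consequently $\lambda=\zeta(E)$ does not depend on $v$, and $\nabla\lambda=E(\rho)=0$. Write $\zeta-\lambda\zeta_0=d_vu$, with $u$ of degree zero. The form $\rho-\nabla u-\lambda\rho_0$ is killed by $d_v$, so it is polynomial. For $d>0$, apply induction to the forms $\partial\rho/\partial v_i$ and use Euler's formula.

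Finally, suppose that $\lambda\rho_0=\nabla u+b$. If $d=0$, then $\lambda\zeta_0-d_vu$ is parallel, hence zero, and contraction with $E$ gives $\lambda=0$. If $d>0$, differentiate $d$ times in $v$. The derivatives of $\rho_0$ are exact, so the case $d=0$ shows that all derivatives of $\lambda$ of order $d$ vanish.
\end{proof}

\section{Poisson frames}\label{sec-frames}

Let $2r$ be the generic rank of $\pi$ on $V$. Let $f$ be the greatest common divisor of the coefficients of $\pi^r$, and let $e=\deg f$. The divisor of $f$ is preserved by formal Poisson isomorphisms and formal Poisson vector fields.

Fix $y\in\widehat Y^\circ$, and let $\widehat\O$ be the completed local ring of $V$ at $y$. Let $\sT$ be the space of $E$-invariant polyvector fields, of all degrees, with coefficients in $f^{-1}\widehat\O$. An element of $\sT$ is \emph{global} if its coefficients lie in $f^{-1}R$. It is \emph{invariant} if it is preserved by all $H_u$ with $u\in\widehat\O$. We put
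$$
\sM=\{u\in f^{-1}\widehat\O: E(u)=0\},\qquad \O_0=\sM\cap\widehat\O,\qquad \sC=\{u\in\sM:H_u=0\}.
$$
Note that $H_{\sM}\subset\sT$. All these spaces are linearly compact. So continuous linear maps have closed images, and continuous surjections have continuous sections.

\begin{defi}
A \emph{frame} at $y'\in\widehat Y^\circ$ is a formal isomorphism $\varphi:(V,y)\to(V,y')$ which preserves $\pi$, $E$ and $\widehat Y$, and satisfies:
\begin{itemize}
\item[(i)] $\varphi^*\tau=\tau$ for every global invariant $\tau\in\sT$;
\item[(ii)] $\varphi^*A-A\in H_{\sM}$ for every global Poisson vector field $A\in\sT$.
\end{itemize}
\end{defi}

Since $[H_u,A]=-H_{A(u)}$, the pseudogroup $\Gamma$ acts on frames by composition.

\begin{lema}
The frames form a pro-algebraic principal bundle over $\widehat Y^\circ$.
\end{lema}

\begin{proof}
The frames are defined by polynomial equations in the Taylor coefficients. They thus form the inverse limit of the Zariski closures $P_m$ of their sets of $m$-jets. The $m$-jets of the frames at $y$ form an algebraic group $G_m$, which acts freely on $P_m$.

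Each component of $P_m$ is $\Gamma$-invariant, so it maps onto $\widehat Y^\circ$ by Lemma \ref{lem-hom}. The maps $P_{m+1}\to P_m$ have dense images. Hence a point of a component which is generic over a countable field of definition is the jet of a frame. Two frames at the same point differ by a frame at $y$. Therefore the fiber of $P_m$ over a very general point is a single $G_m$-orbit. The points with this property form a constructible $\Gamma$-invariant set, and Lemma \ref{lem-hom} applies again.
\end{proof}

Including the homotheties in the structure group, we get a principal bundle over $Y^\circ$. Let $\Fr$ be its connected component through the identity frame, and let $G$ be the identity component of the structure group. From now on we take
$$U=\Fr/G,$$
which is a connected finite \'etale cover of $Y^\circ$. The group $G$ is an extension of a linear algebraic group by a pro-unipotent group. Fix a maximal compact subgroup $K\subset G$ and a smooth reduction of $\Fr|_\Sigma$ to $K$.

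Let $\p$ be the Lie algebra of formal vector fields at $y$ satisfying the infinitesimal version of the conditions on frames. It contains $\h=H_{\O_0}$ as a closed ideal. The Lie algebra of $G$ is
$$
\g=\{W\in\p:\ W(y)\in\C y\}.
$$
The Maurer--Cartan form $\mu=\varphi^{-1}d\varphi$ is a holomorphic $\p$-valued $1$-form on $\Fr$, with $d\mu=\frac12[\mu,\mu]$. A module over $G$ with a compatible action of $\p$ gives a bundle on $U$ with flat connection $\nabla=d-\mu$. In this way $\O_0$ and $\sM$ give the bundles $J_0$ and $f^{-1}J_e$ on $\Sigma$, with their canonical connections. Proposition \ref{prop-ogus} applies to the latter after multiplication by $f$, and to polyvector fields coefficient by coefficient.

By a \emph{character} we mean a complex combination of differentials of algebraic characters of $G$. A character $\chi$ has a Chern class $c(\chi)\in H^1(U,\Omega^1_U)$. The character $\chi_0$ defined by $W(y)=\chi_0(W)y$ has $c(\chi_0)=\pm h$.

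\begin{lema}\label{lem-flat}
If $\chi$ vanishes on $\h\cap\g$, then $c(\chi)$ is flat.
\end{lema}

\begin{proof}
Push out the Atiyah sequence of $\Fr$ along $\chi$. The action of $\Gamma$ lifts to this extension the field $H_u$, for every local function $u$ of degree zero. Where $H_u$ vanishes on $U$, the lift has value $\chi(\varphi^*H_u)=0$. Thus the extension splits over $\F$.
\end{proof}

\begin{lema}\label{lem-inv}
Every invariant element of $\sT$ is global, and hence is preserved by $\p$.
\end{lema}

\begin{proof}
Let $\mathscr I$ be the module of invariant $p$-vector fields, filtered by the order of vanishing at $y$. Its $j$-th graded piece gives a subbundle of
$$
S^j\Omega^1_{\PP(V)}(e+p)\otimes\wedge^pV\ \subset\ S^jV^*\otimes\wedge^pV\otimes\O(e+p-j).
$$
By Lemma \ref{lem-flat}, its determinant has flat Chern class. If it is nonzero and $j>e+p$, its dual is ample on $S$, contrary to Lemma \ref{lem-bott}. So $\mathscr I$ is finite dimensional. The inclusion $\mathscr I\subset\sT$ defines a parallel section, with coefficients in the flat bundle associated to $\mathscr I^*$. By Proposition \ref{prop-ogus}(a), each element of $\mathscr I$ is $\varphi^*\tau$ for some global $\tau$ and some frame $\varphi$. Then $\tau$ is invariant, and $\varphi^*\tau=\tau$ by (i).
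\end{proof}

In particular, $\sC$ is finite dimensional and $\p$ acts trivially on it.

\begin{prop}\label{prop-ab}
Let $\p_1=\p\cap H_{\sM}$. The Lie algebra $Q=\p/\p_1$ is abelian and finite dimensional.
\end{prop}

\begin{proof}
Let $\p'=\{W\in\p: W\wedge\pi^r=0\}$, which contains $\p_1$. For $W\in\p$, the polyvector $W\wedge\pi^r$ is invariant, because $H_{W(u)}\wedge\pi^r=0$. By Lemma \ref{lem-inv}, the quotient $\p/\p'$ is abelian and finite dimensional.

Let $\Omega$ be the symplectic form on the generic leaves of $\pi$. For $W,W'\in\p'$ we have
$$
[W,W']=\pm H_{\Omega(W,W')},\qquad \Omega(W,W')\,\pi^r=\pm\, r\,W\wedge W'\wedge\pi^{r-1}.
$$
The second identity shows that $\Omega(W,W')\in\sM$. Hence $[\p',\p']\subset\p_1$.

It follows that the composition factors of the $G$-module $Q$ are one dimensional, with weights that extend to linear forms $\tau$ on $\p/\p'$. Each $\tau(\mu)$ is a flat connection on the corresponding line bundle. So the flat bundle $\sL$ associated to the continuous dual of $Q$ is admissible.

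Choose continuous $K$-equivariant linear maps $s:Q\to\p$ and $g:\p_1\to\sM$ such that $s$ is a section and $H_{g(W)}=W$. We view $s$ as a section over $\Sigma$ of the bundle of formal vector fields, with coefficients in $\sL$. Its derivative takes values in $\p_1$, so $\nabla s=H_\rho$ with $\rho=g(\nabla s)$. Then $\nabla\rho$ takes values in $\sC$, and so is polynomial. Write $\rho=\nabla u+b+\lambda\rho_0$ as in Proposition \ref{prop-ogus}(b). We obtain
$$
\nabla\big(s-H_u-\lambda\,\pi^\#\zeta_0\big)=H_b+H_\lambda\,\rho_0 .
$$
The uniqueness in (b) gives $H_\lambda=0$. By (a), the section $s-H_u-\lambda\pi^\#\zeta_0$ is then polynomial.

Evaluate this at one frame and use (ii). We see that every $W\in\p$ satisfies
$$
W\equiv A+\lambda H_{\log\ell}\pmod{H_{\sM}},
$$
where $A$ is a global Poisson vector field, $\lambda\in\sC$, and $\ell$ is a fixed linear form with $\ell(y)\neq0$. Thus $Q$ is finite dimensional. For $W'\in\p$, the bracket $[W',A]$ lies in $H_{\sM}$ by (ii), and so does $[W',\lambda H_{\log\ell}]=H_{\lambda W'(\log\ell)}$. Thus $Q$ is abelian.
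\end{proof}

\section{Degeneracy loci}\label{sec-proof}

Let $K_0\subset K$ be the common kernel of the algebraic characters whose line bundles are topologically trivial on $\Sigma$. Our $K$-bundle over $\Sigma$ reduces to a $K_0$-bundle $B$. Put $\fl=\mathrm{Lie}(K_0)\otimes\C$. By construction and Lemma \ref{lem-hodge}(c),
\begin{equation}\label{eq-l}
c(\chi)=0\quad\Longleftrightarrow\quad c(\chi)|_\Sigma=0\quad\Longleftrightarrow\quad\chi|_{\fl}=0 .
\end{equation}
If $\tau\in Q^*$, then $\tau(\mu)$ is closed, so the restriction of $\tau$ to $\mathrm{Lie}(K)$ has zero Chern class on $\Sigma$. Therefore $\fl\subset\p_1$.

It follows that the image of $\mu$ in $Q$ descends from $B$ to a closed $Q$-valued $1$-form $\beta$ on $\Sigma$. By Lemma \ref{lem-hodge}(a) we can write
$$[\beta]=[\theta]+[\psi],$$
where $\theta$ is a holomorphic and $\psi$ an antiholomorphic $Q$-valued form on $\widetilde U$.

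Let $s$ and $g$ be as in the last proof, and extend $g$ by zero on $s(Q)$. Thus $W=s(\bar W)+H_{g(W)}$, where $\bar W$ is the class of $W$ in $Q$. Since $Q$ is abelian, the fields $s(a)$ are $K$-invariant. So $s(a)(g(\xi))\in\sC$ for $\xi\in\fl$. Fix a linear form $\varepsilon$ on $\sC$ which extends evaluation at $y$ on $\sC\cap\O_0$, and put
$$
\chi_a(\xi)=\varepsilon\big(s(a)(g(\xi))\big),\qquad a\in Q,\ \xi\in\fl .
$$
This linear form is $K$-invariant, so it extends to a character. By \eqref{eq-l}, the class $c(\chi_a)$ does not depend on the extension.

\begin{prop}\label{prop-chern}
There exist an alternating trilinear form $\kappa$ and a linear form $\gamma$ on $Q$ such that, for all $a\in Q$,
$$
c(\chi_a)=[\kappa(a,\theta,\psi)]+\gamma(a)h\quad\text{in }H^1(U,\Omega^1_U),
$$
and such that the forms $\kappa(a,\theta,\theta)$ and $\gamma(\theta)$ vanish identically on $U$.
\end{prop}

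\begin{proof}
For $W,W'\in\p$, define an element of $\sM$ by
$$
\Phi(W,W')=g\big([s\bar W,s\bar W']\big)+s\bar W(gW')-s\bar W'(gW)+\{gW,gW'\}.
$$
The map $\Phi$ is skew and $K$-equivariant, and
$$
H_{\Phi(W,W')}=[W,W'],\qquad \Phi(W,H_u)=W(u)\quad\text{for }H_u\in\p_1 .
$$
Put
$$
\kappa_0(W_1,W_2,W_3)=\sum_{\rm cyclic}W_1\big(\Phi(W_2,W_3)\big).
$$
This takes values in $\sC$, by the Jacobi identity. When $W_1=H_u$, it equals $-[W_2,W_3]u+W_2W_3u-W_3W_2u=0$. So it is a trilinear form on $Q$.

Let $\alpha$ be a connection form on $B$, and let $\widetilde\chi_a(\xi)=s(a)(g(\xi))\in\sC$. The $\sM$-valued form
$$\rho=\Phi(s(a),\mu)-\widetilde\chi_a(\alpha)$$
is equivariant and horizontal, so it descends to $\Sigma$. The Maurer--Cartan equation gives
$$
\nabla\rho=\tfrac12\kappa_0(a,\beta,\beta)-\widetilde\chi_a(d\alpha).
$$
This form is polynomial. By Proposition \ref{prop-ogus}(b), its class lies in $h\otimes\sC$. Apply $\varepsilon$, and let $\kappa$ be the appropriate nonzero multiple of $\varepsilon\circ\kappa_0$. We get a linear form $\gamma$ with
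\begin{equation}\label{eq-R1}
c(\chi_a)=\tfrac12[\kappa(a,\beta,\beta)]+\gamma(a)h\qquad\text{in }H^2(\Sigma,\C).
\end{equation}
Comparing Hodge types, we find that $\kappa(a,\theta,\theta)$ and $\kappa(a,\psi,\psi)$ vanish on $\Sigma$ for all $a$. By Lemma \ref{lem-hodge}, this proves all the assertions except the one on $\gamma$. It also shows that $[\kappa(\beta,\beta,\beta)]=0$, since each of its terms contains $\theta$ twice or $\psi$ twice.

Consider now the $\sC$-valued form $\varpi(W,W')=g([W,W'])-\Phi(W,W')$. The properties of $\Phi$ and the equivariance of $g$ give
$$
\sum_{\rm cyclic}\varpi([W_1,W_2],W_3)=\kappa_0(W_1,W_2,W_3),
\qquad
\varpi(\xi,W)=\xi(gW)+W(g\xi)=\widetilde\chi_{\bar W}(\xi)
$$
for $\xi\in\fl$. Write $\beta=\sum\beta_ja_j$ in a basis of $Q$. By the second identity, the $2$-form
$$
\tfrac12\varpi(\mu,\mu)-\sum_j\widetilde\chi_{a_j}(\alpha)\wedge\beta_j
$$
descends to $\Sigma$. Differentiating it and using the first identity, we see that $\sum c(\chi_{a_j})\cup[\beta_j]$ is a multiple of $[\kappa(\beta,\beta,\beta)]$, hence zero. Now \eqref{eq-R1} gives $[\gamma(\beta)]\cup h=0$. By the hard Lefschetz theorem on $\Sigma$, we have $[\gamma(\beta)]=0$, and so $\gamma(\theta)=0$.
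\end{proof}

The subgroup of $G$ acting trivially on $\p/\h$ is normal and pro-algebraic. Its Lie algebra $\{\xi\in\g:[\xi,\p]\subset\h\}$ contains $\h\cap\g$. Let $\ft'$ be the intersection of this Lie algebra with the center of $\mathrm{Lie}(K)\otimes\C$, and put $\ft=\ft'\cap\fl$.

\begin{lema}\label{lem-t}
If a character $\chi$ vanishes on $\ft$, then $c(\chi)$ is flat.
\end{lema}

\begin{proof}
Write $\chi=\chi'+\chi''$, with $\chi'|_{\ft'}=0$ and $\chi''|_{\fl}=0$. Then $c(\chi'')=0$. A normal subgroup of $G$ meets a Levi subgroup in a Levi subgroup of its own. Hence $\chi'$ vanishes on the Lie algebra above, and Lemma \ref{lem-flat} applies.
\end{proof}

The hypothesis of Theorem \ref{teoD} is used only in the next lemma.

\begin{lema}\label{lem-inner}
Under the hypothesis of Theorem \ref{teoD}, we have $\ft\subset\h$.
\end{lema}

\begin{proof}
Let $\xi\in\ft$ and $t=g(\xi)$. For $W\in\p$ we have
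\begin{equation}\label{eq-t}
W(t)=\widetilde\chi_{\bar W}(\xi)-\xi(gW).
\end{equation}
The Hamiltonian field of $\xi(gW)$ is $[\xi,W]\in\h$, so $\xi(gW)\in\O_0+\sC$. The operator $\xi$ is semisimple and kills $\sC$. Therefore $\xi(gW)\in\xi(\O_0)$. In particular, $\xi(gW)$ has no poles, and it vanishes at $y$.

The function $t$ is $K$-invariant, so it defines a section of $f^{-1}J_e$ over $\Sigma$. By \eqref{eq-t},
$$
\nabla t=\xi(g\mu)-\widetilde\chi_\beta(\xi).
$$
Thus $\xi(g\mu)$ is a closed $1$-form with values in $J_0$. By Proposition \ref{prop-ogus}(b), it equals $\nabla u+b$, with $u$ a section of $J_0$ and $b$ a scalar form. Here $\lambda=0$ because $h\neq0$. Then $\nabla(t-u)$ takes values in $\sC$. By part (a), the value of $t-u$ at any point is a rational function of degree zero.

The Hamiltonian field of $t-u$ is $\xi-H_u$. This is a parallel section of $J_1\otimes V$, so it is a linear vector field, again by (a). By hypothesis it vanishes. Hence $\xi\in\h$.
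\end{proof}

Now we can prove the bound on degeneracy loci.

\begin{proof}[Proof of Theorem \ref{teoD}]
By \eqref{eq-Z}, the fields $Z_\ell$ define an affine subbundle $Z+\F$ of $TU$. We claim that
\begin{equation}\label{eq-key}
\chi_{\theta(w)}+\chi_0=0\ \text{ on }\ft,\qquad\text{for every tangent vector } w\in Z+\F .
\end{equation}
Let $\xi\in\ft$, and write $\xi=H_t$ with $t\in\O_0$. The function $t$ differs from $g(\xi)$ by an element of $\sC$, so \eqref{eq-t} gives $W(t)(y)=\chi_{\bar W}(\xi)$. Hence the holomorphic $1$-form $\mu(t)(y)$ on $\Fr$ is closed. It vanishes on $\g$, so it descends to $U$. Its class on $\Sigma$ is that of $\chi_\beta(\xi)$. By Lemma \ref{lem-hodge}(a), it is equal to $\chi_\theta(\xi)$. On the other hand, the action of $\Gamma$ lifts $w$ to a vector on which $\mu$ has the value $H_u$, with $u\in\widehat\O$ and $E(u)=1$. Therefore
$$
\chi_{\theta(w)}(\xi)=H_u(t)(y)=-\xi(u)(y)=-\chi_0(\xi),
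$$
as claimed.

Apply \eqref{eq-key} to one vector $w$, and put $a=\theta(w)$. Then $\gamma(a)=0$. By Lemma \ref{lem-t} and Proposition \ref{prop-chern}, the class $c(\chi_0)+[\kappa(a,\theta,\psi)]$ is flat.

Gluing the $Z_\ell$ by a partition of unity, we get a smooth section $w$ of $Z+\F$ over $U$. By \eqref{eq-Z}, the form $\bar\partial w$ represents a multiple of $\sigma^\#h$ in $H^1(U,\F)$. After adding a smooth section of $\F$, we may thus assume that $\bar\partial w$ is a constant multiple of $\kappa(a,\sigma^\#\theta,\psi)$. By Lemma \ref{lem-hodge}(d), the function $\theta(w):U\to Q$ is then holomorphic. So it is a constant $z\in Q$.

We have $\gamma(z)=0$. Contracting the identities $\kappa(\cdot,\theta,\theta)=0$ with $w$, we find that $\kappa(z,\theta,\cdot)$ vanishes at every point of $U$. Proposition \ref{prop-chern} now gives $c(\chi_z)=0$. By \eqref{eq-key} and Lemma \ref{lem-t}, the class $c(\chi_z)+c(\chi_0)=\pm h$ is flat. This contradicts Lemma \ref{lem-bott}.
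\end{proof}

\section{Complete intersections}

Let $X=\{F_1=\dots=F_c=0\}\subset\PP(V)$ be a smooth Fano complete intersection of dimension $n\ge3$, with $d_j=\deg F_j\geq2$ and $\deg X\ge3$. Its index is $i=n+1-\sum(d_j-1)\le n-1$. Equality holds exactly for cubics and intersections of two quadrics. We write $\iota_{dF}=\iota_{dF_1}\cdots\iota_{dF_c}$.

\begin{prop}\label{prop-ext}
If $i<n-1$, then $X$ has no nonzero bivector field. If $i=n-1$, then every bivector field $\sigma$ on $X$ is induced by $\pi=\iota_{dF}\omega$ for some $\omega\in\wedge^{c+2}V$. Moreover, $\sigma$ is Poisson if and only if $\pi$ is Poisson on $V$. For a cubic, this is equivalent to $[\omega,\pi]=0$.
\end{prop}

\begin{proof}
The ring $A=R/(F_1,\dots,F_c)$ is an isolated complete intersection singularity of dimension $n+1$. By \cite[Lemma 1.8]{Greuel}, the module $\Omega^p_A$ has depth at least $n+1-p$ at the vertex. So, for $p\le n-1$, it is the module of regular $p$-forms on $\widehat X$.

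Since $\wedge^2TX=\Omega_X^{n-2}(i)$, a bivector field corresponds to a form $\vartheta\in\Omega_A^{n-2}$ of degree $i$ with $\iota_E\vartheta=0$. Then $i\vartheta=\iota_Ed\vartheta$. The module $\Omega_A^{n-1}$ vanishes in degrees below $n-1$, and is spanned by constant forms in degree $n-1$. This proves the first assertion. For the second, take $\omega$ dual to the constant form $d\vartheta/i$. The bivector $\pi$ is quadratic and has the $F_j$ as Casimirs. It is divergence free for the residue volume form of $\widehat X$.

The contractions $\iota_{dF_j}$ are anticommuting derivations of the Schouten bracket, and they kill $\pi$. Hence
$$[\pi,\pi]=\pm\,\iota_{dF}[\omega,\pi].$$
The polyvector $[\omega,\pi]$ has linear coefficients. Let $\eta$ be the dual $(n-2)$-form on $V$, which has degree $n-1$. On $\widehat X$, the form $\eta$ is dual to $\pm[\pi,\pi]$. It is therefore closed, and $\sigma$ is Poisson exactly when $\iota_E\eta=0$ on $\widehat X$. By Cartan's formula, this means that $\eta=0$ in $\Omega^{n-2}_A$.

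For a cubic, $\Omega_A^{n-2}$ has no relations in degree $n-1$, so $\eta=0$ on $V$. For two quadrics, the relations in this degree are combinations of multiples of $dF_1$ and $dF_2$. In both cases $[\pi,\pi]=0$ on $V$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
The statement is clear for curves. On a del Pezzo surface, a nonzero bivector field vanishes along an anticanonical curve. Let $n\ge3$ and $\sigma\ne0$, and let $\pi$ be as in Proposition \ref{prop-ext}. Then $X$ is a Poisson subvariety of $\PP(V)$.

A linear vector field of the form $H_u$, with $u$ rational, kills the Casimirs $F_j$. This forces it to vanish. For a cubic, the partial derivatives form a regular sequence of quadrics, and so have no linear syzygy. For two quadrics, we may take $F_1=\sum v_j^2$ and $F_2=\sum\lambda_jv_j^2$ with distinct $\lambda_j$, and no nonzero matrix is skew for both. Thus Theorem \ref{teoD} applies to $\pi$.

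Let $0\le2k<n$. If $D_{2k}(\sigma)=X$, we are done. Otherwise, let $2j$ be the least rank larger than $2k$ which occurs on $X$, and let $Y$ be a component of $D_{2j}(\sigma)\subset X$ on which it occurs. The flows of the Hamiltonian fields and of the $Z_\ell$ preserve the rank, so $Y$ is a Poisson subvariety. By Theorem \ref{teoD},
$$
\dim D_{2k}(\sigma)=\dim D_{2j-2}(\sigma)\ge 2j-1\ge2k+1. \qedhere
$$
\end{proof}

\begin{exe}\label{exe-wild}
Let $\mathfrak a$ be a Lie algebra with a nondegenerate invariant quadratic form $b$, and let $\omega_{\mathfrak a}\in\wedge^3\mathfrak a$ be its structure tensor. Embed $V_0=\mathfrak a\oplus\C v_0$ in a space $V$ with $\dim V\geq 3\dim V_0$. Take general quadrics $F_1,F_2$ subject to $F_1|_{V_0}=b\oplus0$ and $F_2|_{V_0}=0$. Their intersection is smooth. The bivector $\iota_{dF}(v_0\wedge\omega_{\mathfrak a})$ is tangent to the cosets of $V_0$, on which $F_2$ is affine. On a level set of $F_2$ in a general coset, it is a multiple of a translate of the linear Poisson structure of $\mathfrak a$. Hence it is Poisson.
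\end{exe}

We turn to cubics, where smoothness rules out all Lie algebras except products of copies of $\mathfrak{sl}_2$.

\begin{proof}[Proof of Theorem \ref{teoB}]
Let $\omega\in\wedge^3V$. Up to sign,
$$
[\omega,\iota_{dF}\omega]=\sum_{i,j}\frac{\partial^2F}{\partial v_i\partial v_j}\ \iota_{dv_i}\omega\wedge\iota_{dv_j}\omega .
$$
By Proposition \ref{prop-ext}, the trivector $\omega$ thus defines a Poisson structure if and only if every polar quadric $b=F(v,\cdot,\cdot)$ satisfies
\begin{equation}\label{eq-jac}
\sum_{{\rm cyclic}\ (1,2,3)} b\big(\omega(x_1,x_2),\,\omega(x_3,x_4)\big)=0\qquad\text{for all } x_1,\dots,x_4\in V^* .
\end{equation}
This holds for the trivectors in the statement.

Conversely, assume \eqref{eq-jac}, and let $\mathfrak a\subset V$ be the smallest subspace with $\omega\in\wedge^3\mathfrak a$. Since $X$ is smooth, the polar quadrics have no common zero on $\PP(\mathfrak a)$. By Bertini's theorem, one of them, say $b_0$, is nondegenerate on $\mathfrak a$. Use it to identify $\mathfrak a$ with $\mathfrak a^*$, and put $[x_1,x_2]=\omega(x_1,x_2)$. For $b=b_0$, equation \eqref{eq-jac} is the Jacobi identity. So $\mathfrak a$ is a Lie algebra with invariant scalar product $b_0$. Its center is zero by the minimality of $\mathfrak a$, and hence $\mathfrak a=[\mathfrak a,\mathfrak a]$.

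Let $I$ be a minimal ideal, and suppose that $I\not\simeq\mathfrak{sl}_2$. The radical of the perfect algebra $\mathfrak a$ acts trivially on $I$. So $I$ is a nontrivial irreducible module over a Levi factor. Let $u\in I$ be a highest weight vector. There is a simple root with $\mathfrak{sl}_2$-triple $(e_+,e_0,e_-)$ such that $[e_0,u]=mu$ and $m>0$. Put $u'=[e_-,u]$, so that $[e_+,u']=mu$.

We have $[u,u']=0$. This is clear if $I$ is abelian. If $I$ is simple of rank at least two, then $u$ is a highest root vector and $u'$ is a positive root vector, so it holds as well. Apply \eqref{eq-jac} to $(u,e_0,u',e_+)$. Since $[e_+,u]=0$, we get
$$m^2\,b(u,u)=0$$
for every polar quadric $b$. This contradicts the smoothness of $X$.

Thus all minimal ideals are isomorphic to $\mathfrak{sl}_2$, and $\mathfrak a$ is their orthogonal sum $U_1\oplus\dots\oplus U_m$. Accordingly $\omega=\sum\omega_i$, with $0\neq\omega_i\in\wedge^3U_i$. Finally, taking $x_1,x_2\in U_i$ and $x_3,x_4\in U_j$ in \eqref{eq-jac} gives $b(U_i,U_j)=0$ for $i\ne j$ and every polar quadric $b$.
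\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The structures of Theorem \ref{teoB} have rank at most $2m$, and $3m\le n+2$. So a generically symplectic one has $n=4$ and $m=2$. Then $V=U_1\oplus U_2$ and $F=F_1+F_2$, with $F_i$ a cubic form on $U_i$. Conversely, for such a cubic the general leaves of $\iota_{dF}(\omega_1+\omega_2)$ in $\widehat X$ are the fourfolds $\{F_1=-F_2=\text{const}\}$. They are transverse to $E$, so the induced structure on $X$ is generically symplectic.

Let $N=\dim V$. For fixed $U_1$ and $U_2$, the condition $F(U_1,U_2,V)=0$ imposes $9N-18$ independent linear conditions on $F$. The pairs $(U_1,U_2)$ depend on only $6N-18$ parameters. Hence $m\le1$ on a general cubic.
\end{proof}

\end{document}
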